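\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hn}{H^{(n)}}
\newcommand{\Yn}{Y^{(n)}}

\begin{document}

\title[Time Reversal and Covariance in the Directed Landscape]{Time Reversal and the Two-Point Covariance in the Directed Landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

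\begin{abstract}
We give a short proof of R.~Zhang's formula for the derivative of the two-point height covariance in the directed landscape with Brownian terminal data of any strength. The formula involves the coalescence probability of two geodesics and the exit law of one. We derive it from Burke's theorem. At stationarity, time reversal turns a Cameron--Martin shift of the height into an integration-by-parts identity for a single exit. We reach the other strengths by changing the variance of finitely many Fourier coefficients of the terminal reward. The coalescence probability then appears through the value of a Fourier series at its jump. The proof uses no polymer, and no meeting event is passed through a scaling limit.
\end{abstract}

\maketitle

\section{Introduction}

The directed landscape assigns a random passage weight $\mathcal L(x,s;y,t)$ to each pair of space-time points with $s<t$. It was built by Dauvergne, Ortmann and Vir\'ag \cite{DOV22} as the Kardar--Parisi--Zhang limit of Brownian last-passage percolation (BLPP). Given a reward on a terminal line, every starting point has an optimal height and an optimal path. Paths from different starts may coalesce, and the heights are correlated.

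Rassoul-Agha, Shen, Zhang and Zheng found an exact relation between these two effects for the O'Connell--Yor polymer and for BLPP \cite[Theorem~1.1 and Corollary~1.12]{RSZZ26}. Zhang \cite{Zha26} carried it to the landscape for Brownian rewards. Gu, Quastel and Xian \cite{GQX26} obtained the flat case at almost every separation, together with an integration-by-parts formula for smooth rewards. Both derivations start from two polymer paths in a mollified environment. They remove the mollifier, send the temperature to zero, and then send the number of layers to infinity. Here we prove Zhang's theorem in full by a shorter route.

Fix $T>0$ and $\alpha\in\R$. Let $B$ be a two-sided standard Brownian motion with $B(0)=0$, independent of $\mathcal L$, and put $f=\sqrt2\alpha B$. The height at $x$ is
\begin{equation}\label{eq:height}
 H(x)=\max_{y\in\R}\{\mathcal L(x,0;y,T)+f(y)\}.
\end{equation}
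We call the maximizer $Y(x)$ the exit and write $\pi_x$ for the geodesic from $(x,0)$ to $(Y(x),T)$. Lemma~\ref{lem:exit} shows that both are almost surely well defined when $x$ is fixed. For $a<b$, let
\[
 M(a,b)=\{\pi_a(r)=\pi_b(r)\text{ for some }0<r<T\}.
\]

\begin{theorem}[{Covariance and coalescence, \cite[Theorem~1.1]{Zha26}}]\label{thm:main}
On $\{a<b\}$ the covariance $\Cov(H(a),H(b))$ is of class $C^1$, and
\begin{equation}\label{eq:main}
 \begin{aligned}
 -\partial_b\Cov(H(a),H(b))&=(1-\alpha^2)\P(M(a,b))+2\alpha^2\P(Y(b)\le0),\\
 \partial_a\Cov(H(a),H(b))&=(1-\alpha^2)\P(M(a,b))+2\alpha^2\P(Y(a)>0).
 \end{aligned}
\end{equation}
For fixed $a<b$, the events $M(a,b)$ and $\{Y(a)=Y(b)\}$ agree almost surely.
\end{theorem}

The meeting term is absent at the stationary strength $|\alpha|=1$, and we deduce every other strength from this one. At stationarity, Burke's theorem recovers the reward from the height by a reversed optimization in an environment independent of the height. We can therefore integrate by parts in the height, with test functions that also depend on the reward. We take as test function $H(a)$ times the density that multiplies finitely many Fourier coefficients of the reward by a constant close to $|\alpha|$. Letting the number of coefficients grow gives \eqref{eq:main} in the following integrated form.

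\begin{corollary}[Covariance with an increment]\label{cor:integral}
For $a\in\R$ and $u<v$,
\begin{equation}\label{eq:integral}
 \Cov\bigl(H(a),H(v)-H(u)\bigr)=\int_u^v\kappa(a,x)\,dx,
\end{equation}
where
\[
 \kappa(a,x)=\begin{cases}
 \phantom{-}(1-\alpha^2)\P(M(x,a))+2\alpha^2\P(Y(x)>0),&x<a,\\
 -(1-\alpha^2)\P(M(a,x))-2\alpha^2\P(Y(x)\le0),&x>a.
 \end{cases}
\]
\end{corollary}

Section~\ref{sec:stationary} states the published results we use and proves the stationary identity (Proposition~\ref{prop:stein}). Section~\ref{sec:strength} shows that a common exit survives small changes of the reward (Lemma~\ref{lem:common}) and then changes the strength. Before the proofs, Section~\ref{sec:discussion} records two consequences and compares the argument with earlier work.

\section{Discussion and applications}\label{sec:discussion}

\subsection{Two variance identities}
Write $q=\alpha^2$. By translation invariance, $\P(M(a,b))$ is a function $p(b-a)$ of the separation. Apply \eqref{eq:integral} on $[0,r]$ with $a=r$ and with $a=0$. The difference and the sum of the two equations are
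\begin{align*}
 \Var(H(r)-H(0))&=2qr+2(1-q)\int_0^r p(x)\,dx,\\
 \Var H(r)-\Var H(0)&=2q\int_0^r\bigl[2\P(Y(x)>0)-1\bigr]\,dx .
\end{align*}
The first identity appears in \cite[Corollary~2.4]{Zha26} and \cite[Section~1]{GQX26}. The second is due to Pimentel \cite[Theorem~2]{Pim22}. Applications to the Airy$_1$ process and to coalescence times can be found in \cite{Zha26,GQX26}.

\subsection{Connections to earlier results}

\subsubsection*{The polymer route}
The proof in \cite{Zha26} takes the BLPP identity of \cite{RSZZ26} as an input. That identity requires Malliavin calculus for a mollified polymer, an exchange symmetry after the first meeting, and a zero-temperature limit. Its passage to the landscape uses Hermite and Wishart edge estimates for the moments. It also uses convergence of disjoint two-path weights \cite{DZ24} for the meeting probabilities. The proof in \cite{GQX26} likewise goes through the polymer, and it establishes convergence of BLPP coalescence times.

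None of these steps occurs below. We use BLPP only at stationarity, where our identity involves one exit, a bounded test function and an exactly Gaussian increment. A first-moment bound on the exit is then enough to take the limit.

We do keep three arguments from \cite{Zha26}, and we reprove each. These are the linear tilt that bounds the exit, the proof of path uniqueness through intermediate times, and the decomposition into independent Brownian motions behind Lemma~\ref{lem:common}(i). They come from Lemmas~3.1, 4.1 and~4.2 of that paper. As there, the last one rests on Dauvergne's two-line representation \cite{Dau23}. A special case of Lemma~\ref{lem:common}(iii) occurs in the proof of \cite[Corollary~2.4]{Zha26}.

\subsubsection*{Burke's theorem and integration by parts}
The Brownian Burke theorem is due to Harrison and Williams \cite{HW90}, and O'Connell and Yor \cite{OY01} applied it to BLPP. Time reversal and the resulting dual paths are standard in stationary last-passage models \cite{CG05,BCS06,Pim16}. See \cite{SS23} for BLPP and \cite{Bha24} for the landscape. Lemma~\ref{lem:reversal} is a version of this known duality, proved here in the form we need.

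Gaussian integration by parts in the reward was used by Pimentel \cite{Pim22}. Gu and Quastel \cite{GQ24} proved a Stein identity for the stationary KPZ equation, and the cancellation by antisymmetry in Step~3 of our final proof is analogous to one of theirs. For test functions of the height alone, a polymer version of Proposition~\ref{prop:stein} is \cite[Proposition~1.8]{RSZZ26}. There it comes from the two-path calculation and is used to recover a Burke property. Our contribution is to argue in the opposite direction: Burke's theorem gives the identity for test functions that also depend on the reward, and this determines the covariance at every strength.

\section{The stationary identity and its scaling}\label{sec:stationary}

\subsection{The landscape and a free exit}
By scaling and the symmetry of $B$, we may assume $T=1$ and $\alpha\ge0$. From now on Brownian motions are two-sided and have variance rate $2$ unless another rate is named. Put
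\[
 W=\sqrt2B,\qquad f=\alpha W,\qquad q=\alpha^2,\qquad S(x,y)=\mathcal L(x,0;y,1).
\]
We use the basic properties of $\mathcal L$ from \cite{DOV22}: continuity, metric composition, independence over disjoint time intervals, translation and scaling invariance, and existence of geodesics between all pairs of points. We also use four published results.

\begin{enumerate}
\item[(F1)] \emph{Growth} \cite[Corollary~10.7]{DOV22}. There is a random $C$ with all moments finite such that $|S(x,y)+(x-y)^2|\le C(1+|x|+|y|)$ for all $x,y$.

\item[(F2)] \emph{Two starts} \cite[Theorems~1.2(2) and~1.4(1),(3)]{Dau23}. Fix $a<b$. There is a continuous process $A$, determined by $\mathcal L$, such that
\[
 \Delta_{a,b}(y):=S(b,y)-S(a,y)=\sup_{w\le y}\{A(w)-S(a,w)\}.
\]
On every compact interval, the increments of $(S(a,\cdot),A)$ are absolutely continuous in law with respect to those of two independent Brownian motions. The support of $d\Delta_{a,b}$ is the set of $y$ for which some geodesics from $(a,0)$ and $(b,0)$ to $(y,1)$ are disjoint before time $1$.

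\item[(F3)] \emph{One-path convergence} \cite[Theorem~1.3]{DOV22}, after Brownian scaling. Let $\theta=2N^{1/3}$, let $B_1,\dots,B_N$ be independent Brownian motions with drift $-\theta$, and set
\begin{equation}\label{eq:SN}
 S_N(x,y)=\max_{x-\theta/4=t_0\le\dots\le t_N=y}\ \sum_{j=1}^N\bigl[B_j(t_j)-B_j(t_{j-1})\bigr]-\frac{\theta^2}4,
\end{equation}
with $\max\varnothing=-\infty$. There is a coupling in which $\E\sup_K|S_N-S|\to0$ for every compact $K\subset\R^2$. We work in this coupling, with $W$ independent of it.

\item[(F4)] \emph{Burke's theorem} \cite{HW90,OY01}, in the form of \cite[Section~3]{KO08} with space reflected. Let $U$ be a Brownian motion with variance rate $s^2$ and drift $-\mu<0$, and put $U^*(x)=\max_{y\ge x}U(y)$. Then the increments of $2U^*-U$ have the same law as those of $U$, and $\E[U^*(0)-U(0)]=s^2/(2\mu)$.
\end{enumerate}

We will also use the usual continuity of the argmax. Suppose random functions converge locally uniformly in probability to a continuous function with a unique maximizer. If their maximizers are tight, then the maximizers and the maxima converge in probability.

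For a continuous reward $g$ with $\|g\|_*=\sup_y|g(y)|/(1+|y|)<\infty$, let $H^g(x)$ be the maximum of $S(x,\cdot)+g$ and $Y^g(x)$ its leftmost maximizer. Thus $H=H^f$ and $Y=Y^f$.

\begin{lemma}[Bounds and uniqueness]\label{lem:exit}
The map $Y^g$ is well defined and nondecreasing. With $R=1+C+\|g\|_*+|x|$,
\begin{equation}\label{eq:bounds}
 |Y^g(x)|\le4R,\qquad |H^g(x)|\le5R^2 .
\end{equation}
For fixed $x$, the maximizer in \eqref{eq:height} and the path $\pi_x$ are almost surely unique, and the law of $Y(x)$ has no atoms.
\end{lemma}

\begin{proof}
If the exit $y$ does at least as well as the exit $x$, then (F1) gives $|y-x|^2\le R(4R+|y-x|)$. Hence $|y-x|\le3R$, the maximum is attained, and \eqref{eq:bounds} follows. By (F2) at rational starts and continuity, all the functions $\Delta_{a,b}$ with $a<b$ are nondecreasing. Adding a nondecreasing function cannot move a leftmost maximizer to the left, so $Y^g$ is nondecreasing.

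On a compact interval, a Brownian motion plus a fixed continuous function almost surely has one maximizer \cite[Lemma~2.6]{KP90}. By (F2) and conditioning on $f$, the exit is unique. For $0<r<1$, the position of a maximizing path at time $r$ maximizes
\[
 z\longmapsto\mathcal L(x,0;z,r)+\max_y\{\mathcal L(z,r;y,1)+f(y)\}.
\]
The second term is continuous and independent of the first, so this position is unique for the same reason. Rational $r$ determine the path. Finally, the increments of $S(x,\cdot)+f$ are locally absolutely continuous with respect to those of a Brownian motion of rate $2+2q$. A given point is therefore almost surely not a local maximum.
\end{proof}

\subsection{Reversing the layers}
The stationary finite-layer height is
\[
 H_N(x)=\max_y\{S_N(x,y)+W(y)\}.
\]

\begin{lemma}[Time reversal]\label{lem:reversal}
There are maximizers $Y_N(x)$ for $H_N(x)$ and a copy $\widehat S_N$ of $S_N$ with the following properties.
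\begin{enumerate}
\item[(i)] $H_N-H_N(0)$ is a Brownian motion independent of $\widehat S_N$.
\item[(ii)] For all $y$, we have $W(y)=\min_x\{H_N(x)-\widehat S_N(x,y)\}$. The rightmost minimizer $Z(y)$ satisfies $x\le Z(y)$ if and only if $Y_N(x)\le y$.
\item[(iii)] For each $x$, the sequence $(Y_N(x))_{N\ge1}$ is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1. The reversed rows.}
Start from $h_N=W$. For $j=N,\dots,1$, set
\[
 U_j=h_j+B_j,\qquad Q_j=U_j^*-U_j,\qquad h_{j-1}=h_j+Q_j,\qquad \widehat B_j=B_j+Q_j .
\]
The map $(h_j,B_j)\mapsto(h_{j-1},\widehat B_j)$ acts on increments. It keeps the difference of the two paths and replaces their sum $U_j$ by $2U_j^*-U_j$. The sum and difference of independent Brownian motions of equal rate are independent, so by (F4) the map preserves the law of the increments. By induction, the increments of $(h_0,\widehat B_1,\dots,\widehat B_N)$ have the law of those of $(W,B_1,\dots,B_N)$. Also
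\begin{equation}\label{eq:forward}
 h_{j-1}(x)=\max_{y\ge x}\{B_j(y)-B_j(x)+h_j(y)\},
\end{equation}
so $H_N(x)=h_0(x-\theta/4)-\theta^2/4$. Defining $\widehat S_N$ by \eqref{eq:SN} with the rows $\widehat B_j$ gives (i).

\noindent\textbf{Step 2. The two optimizers.}
The zero set of $Q_j\ge0$ is closed and unbounded in both directions, and the nonincreasing function $U_j^*$ is constant across each of its gaps. Let $y_j(x)$ be the first zero in $[x,\infty)$ and $z_j(y)$ the last zero in $(-\infty,y]$. Then $y_j(x)$ attains the maximum in \eqref{eq:forward}. For $x\le y$,
\[
 h_{j-1}(x)-\bigl[\widehat B_j(y)-\widehat B_j(x)\bigr]=h_j(y)+Q_j(x)+\bigl[U_j^*(x)-U_j^*(y)\bigr]\ge h_j(y),
\]
and the largest $x\le y$ giving equality is $z_j(y)$. Composing over $j$ gives the formula for $W$ in (ii). The maps $z_j$ are nondecreasing, so the rightmost minimizer is $Z(y)=z_1\circ\dots\circ z_N(y)+\theta/4$. Take $Y_N(x)=y_N\circ\dots\circ y_1(x-\theta/4)$. The conditions $y_j(x)\le y$ and $x\le z_j(y)$ both say that $Q_j$ has a zero $t$ with $x\le t\le y$. Using this equivalence once for each row proves (ii).

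\noindent\textbf{Step 3. Tightness.}
For $\lambda=\pm1$, let $H_N^\lambda$ be the height for the reward $W(y)+\lambda y$. Step~1 applies to this reward because $\theta\ge2$. Now $h_0$ has drift $\lambda$, and $h_0(0)=\sum_jQ_j(0)$ with $\E Q_j(0)=2/(\theta-\lambda)$. Since $N=\theta^3/8$,
\[
 \E H_N^\lambda(0)=\frac{2N}{\theta-\lambda}-\frac{\lambda\theta}4-\frac{\theta^2}4=\frac{\theta}{4(\theta-\lambda)}\le\frac12 .
\]
We have $\lambda Y_N(0)\le H_N^\lambda(0)-H_N(0)\le H_N^\lambda(0)-S_N(0,0)$, and the last expression is nonnegative. Summing it over both signs gives $\E|Y_N(0)|\le1-2\E S_N(0,0)$, which is bounded by (F3). By translation, $Y_N(x)-x$ has the law of $Y_N(0)$.
\end{proof}

\subsection{Shifting the height}
Let $L>0$, and let $e:\R\to\R^d$ be a smooth function multiplied by $\ind_{(-L,L]}$. For locally bounded Borel $w$, define
\[
 \int e\,dw=e(L)w(L)-e(-L+)w(-L)-\int_{-L}^Le'(y)w(y)\,dy .
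\]
For $w=\ind_{[t,\infty)}$ this equals $e(t)$. For $w=W$ it is the Wiener integral, which we denote by $\xi$.

\begin{proposition}[Stationary integration by parts]\label{prop:stein}
Let $a\in\R$, $u<v$ and $\varphi=\varphi(h,\xi)\in C^1(\R\times\R^d)$. Evaluate $\varphi$ and its derivatives at $(H^W(a),\xi)$. If $\varphi$, $\nabla\varphi$ and $\varphi\,(H^W(v)-H^W(u))$ are integrable, then
\begin{equation}\label{eq:stein}
 \E\bigl[\varphi\,(H^W(v)-H^W(u))\bigr]
 =2\int_u^v\E\Bigl[\partial_h\varphi\,\bigl(\ind_{\{x\le a\}}-\ind_{\{Y^W(x)\le0\}}\bigr)+\nabla_\xi\varphi\cdot e(Y^W(x))\Bigr]dx .
\end{equation}
\end{proposition}

\begin{proof}
By a smooth cutoff and dominated convergence, we may assume that $\varphi$ has compact support. Let $k(z)=\int_u^v\ind_{\{x\le z\}}\,dx$. For $\eps\ge0$, put
\begin{align*}
 W_\eps(y)&=\min_x\{H_N(x)-\eps k(x)-\widehat S_N(x,y)\},\\
 \varphi_\eps&=\varphi\Bigl(H_N(a)-\eps k(a)-W_\eps(0),\ \int e\,dW_\eps\Bigr).
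\end{align*}
By Lemma~\ref{lem:reversal}(ii), $W_0=W$ and $\varphi_0=\varphi(H_N(a),\xi)$. Adding a constant to $H_N$ does not change $\varphi_\eps$. Thus $\varphi_\eps$ is one fixed function of $\widehat S_N$ and the increments of $H_N-\eps k$. Lemma~\ref{lem:reversal}(i) and the Cameron--Martin formula give
\begin{equation}\label{eq:CM}
 \E\varphi_\eps=\E\Bigl[\varphi_0\exp\Bigl(-\frac\eps2\bigl(H_N(v)-H_N(u)\bigr)-\frac{\eps^2}4(v-u)\Bigr)\Bigr].
\end{equation}
Since $k$ is nondecreasing, the minimum defining $W_\eps(y)$ may be restricted to $[Z(y),y+\theta/4]$. On this compact interval $Z(y)$ is the only minimizer at $\eps=0$. Hence, for every $y$,
\[
 \lim_{\eps\downarrow0}\frac{W(y)-W_\eps(y)}\eps=k(Z(y))=\int_u^v\ind_{\{Y_N(x)\le y\}}\,dx .
\]
The quotients lie in $[0,v-u]$, and $\int e\,d(k\circ Z)=\int_u^ve(Y_N(x))\,dx$. Differentiating \eqref{eq:CM} at $\eps=0+$ by dominated convergence therefore gives \eqref{eq:stein} with $(H_N,Y_N)$ in place of $(H^W,Y^W)$.

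Let $N\to\infty$. By (F3), Lemma~\ref{lem:reversal}(iii) and continuity of the argmax, $(H_N(x),Y_N(x))$ converges in probability to $(H^W(x),Y^W(x))$ for each $x$. The left side converges because $\varphi$ is bounded and $H_N(v)-H_N(u)$ has a fixed Gaussian law. The right side converges because its integrand is bounded and $Y^W(x)\notin\{0,\pm L\}$ almost surely, by Lemma~\ref{lem:exit} with $\alpha=1$.
\end{proof}

\section{Common exits and the boundary strength}\label{sec:strength}

The rest of the proof takes place in the landscape. We will approximate $f$ by other rewards, so we first check that this does not split a common exit.

\begin{lemma}[Stability of a common exit]\label{lem:common}
Fix $a<b$.
\begin{enumerate}
\item[(i)] Almost surely $\Delta_{a,b}$ is constant on a neighborhood of $Y(a)$.
\item[(ii)] Almost surely $M(a,b)=\{Y(a)=Y(b)\}$.
\item[(iii)] Let $b_n\to b$, and let $g_n\to f$ locally uniformly in probability with $\|g_n\|_*$ tight. Then the indicator of $\{Y^{g_n}(a)=Y^{g_n}(b_n)\}$ converges in probability to that of $\{Y(a)=Y(b)\}$.
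\end{enumerate}
\end{lemma}

\begin{proof}
(i) With $A$ from (F2), put
\[
 D=A-S(a,\cdot),\qquad U=S(a,\cdot)+\alpha W,\qquad V=U+(1+q)D=(1+q)A-qS(a,\cdot)+\alpha W .
\]
The running maximum $\Delta_{a,b}$ of $D$ is constant near any point where it exceeds $D$. If (i) fails, then $D(w)\le D(Y(a))$ for all $w\le Y(a)$. The same then holds for $V$, because $Y(a)$ maximizes $U$.

On $[-m,m]$, replace the increments of $S(a,\cdot)$, $A$ and $W$ by those of three independent Brownian motions. The increments of $U$ and $V$ become nondegenerate Brownian motions with covariance rate $-2q+2q=0$, so they are independent. Given $U$, an interior maximizer of $U$ is a fixed point of $(-m,m)$. Almost surely $V$ takes a larger value somewhere to the left of that point in $[-m,m]$. By (F2) this remains true for the original processes. Since $Y(a)\in(-m,m)$ for some integer $m$, (i) follows.

(ii) If the paths meet, following $\pi_a$ up to the meeting and $\pi_b$ afterwards is optimal from $a$. Uniqueness of the exit gives $Y(a)=Y(b)$. If they share an exit and do not meet earlier, (F2) puts $Y(a)$ in the support of $d\Delta_{a,b}$, contrary to (i).

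(iii) By (i), $\Delta_{a,b+1}$ is constant on a random open interval $J\ni Y(a)$. For $a<x<b+1$ it is the sum of the nondecreasing functions $\Delta_{a,x}$ and $\Delta_{x,b+1}$, so $\Delta_{a,x}$ is constant on $J$ too. By \eqref{eq:bounds} and continuity of the argmax, $Y^{g_n}(a)\to Y(a)$ and $Y^{g_n}(b_n)\to Y(b)$ in probability. This proves the claim on $\{Y(a)\ne Y(b)\}$. On the complement, both exits lie in $J$ outside an event of vanishing probability. They are then equal, since each is the leftmost maximizer of $S(a,\cdot)+g_n$ on $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:integral}]
\textbf{Step 1. Finitely many Fourier coefficients.}
For $n\ge1$, take $L=\pi n$, $d=2n^2$ and
\[
 e(y)=L^{-1/2}\bigl(\cos(jy/n),\sin(jy/n)\bigr)_{1\le j\le n^2}\,\ind_{(-L,L]}(y),\qquad \psi(y)=\int_0^ye(z)\,dz .
\]
The coordinates of $e$ are orthonormal in $L^2(\R)$. For $y,z\in(-L,L]$, integrating $e(w)\cdot e(z)=L^{-1}\sum_j\cos(j(w-z)/n)$ in $w$ gives
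\begin{equation}\label{eq:kernel}
 2\psi(y)\cdot e(z)=\sigma_n(y-z)+\sigma_n(z),\qquad
 \sigma_n(t)=\frac2\pi\sum_{j=1}^{n^2}\frac{\sin(jt/n)}j .
\end{equation}
These partial sums of the sawtooth series are odd and uniformly bounded. For $0<t<2\pi n$ the full series equals $1-t/(\pi n)$, and summation by parts bounds the omitted tail by $1/(n^2\sin(t/(2n)))$. Thus
\begin{equation}\label{eq:sign}
 \sigma_n(0)=0,\qquad \sigma_n\to\sgn\quad\text{locally uniformly on }\R\setminus\{0\}.
\end{equation}

The vector $\xi=\int e\,dW$ has law $N(0,2I_d)$ and is independent of $W^\perp=W-\xi\cdot\psi$. Put $\alpha_n=\alpha+1/n>0$, $q_n=\alpha_n^2$, $\zeta=\alpha_n\xi$ and
\[
 f_n=W^\perp+\zeta\cdot\psi=\alpha_nW+(1-\alpha_n)W^\perp .
\]
For fixed $y$ and large $n$, \eqref{eq:kernel} and \eqref{eq:sign} give
\[
 \Var W^\perp(y)=2|y|-2|\psi(y)|^2=2|y|-2\int_0^y\sigma_n(t)\,dt\longrightarrow0 .
\]
Moreover, $W^\perp$ is centered Gaussian, $W^\perp(0)=0$ and $\Var(W^\perp(y)-W^\perp(z))\le2|y-z|$. Kolmogorov's criterion gives tightness in $C(\R)$. It also bounds the $L^p$ norm of $\sup_{|y|\le r}|W^\perp(y)|$ by $c_p\sqrt r$, uniformly in $n$. Hence $f_n\to f$ locally uniformly in probability, and summing over dyadic $r$ shows that $\|f_n\|_*$ is bounded in $L^p$ for every $p<\infty$.

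Write $\Hn=H^{f_n}$ and $\Yn=Y^{f_n}$. By \eqref{eq:bounds}, each moment of $\Hn(x)$ and $\Yn(x)$ is bounded uniformly in $n$ and locally uniformly in $x$. By continuity of the argmax, these variables converge to $H(x)$ and $Y(x)$ in probability, and hence in every $L^p$.

\noindent\textbf{Step 2. The change of measure.}
The law of $\zeta$ has density $\rho(z)=\alpha_n^{-d}\exp\bigl(\frac14(1-q_n^{-1})|z|^2\bigr)$ with respect to the law of $\xi$. Weighting by $\rho(\xi)$ therefore turns $(S,W,\xi)$ into $(S,f_n,\zeta)$. Apply Proposition~\ref{prop:stein} to $\varphi(h,\xi)=h\rho(\xi)$. Its integrability conditions hold by the moment bounds of Step~1. Since $2\nabla\rho(z)=(1-q_n^{-1})\rho(z)z$, we obtain
\begin{equation}\label{eq:tilted}
 \begin{aligned}
 \E\bigl[\Hn(a)(\Hn(v)-\Hn(u))\bigr]
 &=\int_u^v\bigl[2\,\ind_{\{x\le a\}}-2\P(\Yn(x)\le0)+\Gamma_n(x)\bigr]\,dx,\\
 \Gamma_n(x)&=(1-q_n^{-1})\,\E\bigl[\Hn(a)\,\zeta\cdot e(\Yn(x))\bigr].
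 \end{aligned}
\end{equation}

\noindent\textbf{Step 3. A divergence-free vector field.}
On $(-L,L)$ we have $e'=\Omega e$ for a constant antisymmetric matrix $\Omega$. Thus $\tilde e=e(0)+\Omega\psi$ agrees with $e$ on $(-L,L]$, and $|\tilde e|=\sqrt{n/\pi}$ on all of $\R$. Condition on $S$ and $W^\perp$. Then
\[
 \Hn(x)=\max_y\{S(x,y)+W^\perp(y)+\zeta\cdot\psi(y)\}
\]
is a convex Lipschitz function of $\zeta\in\R^d$, with gradient $\psi(\Yn(x))$ almost everywhere. The bounded vector field
\[
 \zeta\longmapsto\tilde e(\Yn(x))=e(0)+\Omega\nabla_\zeta\Hn(x)
\]
has distributional divergence $\sum_{i,j}\Omega_{ij}\partial_i\partial_j\Hn(x)=0$. It is therefore orthogonal to the gradient of every function in the Sobolev space $W^{1,1}(\R^d)$. Take that function to be $\Hn(a)e^{-|\zeta|^2/(4q_n)}$, and then average over $S$ and $W^\perp$. This gives
\begin{equation}\label{eq:divergence}
 \E\bigl[\Hn(a)\,\zeta\cdot\tilde e(\Yn(x))\bigr]=2q_n\,\E\bigl[\psi(\Yn(a))\cdot\tilde e(\Yn(x))\bigr].
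\end{equation}

By Step~1, the probability that $\Yn(a)$ or $\Yn(x)$ lies outside $(-L,L]$ is $O(n^{-p})$ for every $p$. The quantities $q_n^{-1}$, $\sup|\tilde e|$, $\sup|\psi|$ and $\E[\Hn(a)^2|\zeta|^2]$ grow at most polynomially in $n$. By Cauchy--Schwarz, this event contributes a vanishing error. Off it we have $\tilde e(\Yn(x))=e(\Yn(x))$, and \eqref{eq:kernel} applies. So \eqref{eq:divergence} yields, uniformly in $x\in[u,v]$,
\begin{equation}\label{eq:Gamma}
 \Gamma_n(x)=(q_n-1)\,\E\bigl[\sigma_n(\Yn(a)-\Yn(x))+\sigma_n(\Yn(x))\bigr]+o(1).
\end{equation}

\noindent\textbf{Step 4. The limit.}
Fix $x\ne a$. We have $\sigma_n(\Yn(a)-\Yn(x))\to\sgn(Y(a)-Y(x))$ in probability. On $\{Y(a)\ne Y(x)\}$ this follows from the convergence in \eqref{eq:sign}. On $\{Y(a)=Y(x)\}$ it follows from Lemma~\ref{lem:common}(iii) and $\sigma_n(0)=0$. Also $Y(x)\ne0$ almost surely. By \eqref{eq:Gamma}, the integrand in \eqref{eq:tilted} converges boundedly to
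\[
 2\,\ind_{\{x\le a\}}-2\P(Y(x)\le0)+(q-1)\bigl[\E\sgn(Y(a)-Y(x))+1-2\P(Y(x)\le0)\bigr].
\]
Monotonicity of $Y$ gives $\E\sgn(Y(a)-Y(x))=\sgn(a-x)\,[1-\P(Y(a)=Y(x))]$. By Lemma~\ref{lem:common}(ii), the displayed expression is therefore $\kappa(a,x)$. The left side of \eqref{eq:tilted} converges to $\E[H(a)(H(v)-H(u))]$. This is the covariance in \eqref{eq:integral}, because $H(x)-f(x)$ has the law of $H(0)$ and so $\E H(x)$ is constant. Corollary~\ref{cor:integral} follows.

The probability $\P(M(a,b))$ depends only on $b-a$, and it is continuous in $b>a$ by Lemma~\ref{lem:common}(ii) and (iii) with $g_n=f$. The probability $\P(Y(x)\le0)=\P(Y(0)\le-x)$ is continuous because $Y(0)$ has no atoms. Hence $\kappa$ is jointly continuous off the diagonal. Differentiating \eqref{eq:integral} gives, for $a<b$,
\[
 \partial_b\Cov(H(a),H(b))=\kappa(a,b),\qquad \partial_a\Cov(H(a),H(b))=\kappa(b,a).
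\]
This is \eqref{eq:main}, and continuity of both partial derivatives makes the covariance $C^1$ on $\{a<b\}$. The last assertion of the theorem is Lemma~\ref{lem:common}(ii).
\end{proof}

\begin{thebibliography}{RSZZ26}

\bibitem[BCS06]{BCS06} M.~Bal\'azs, E.~Cator and T.~Sepp\"al\"ainen, \emph{Cube root fluctuations for the corner growth model associated to the exclusion process}, Electron. J. Probab. \textbf{11} (2006), 1094--1132.

\bibitem[Bha24]{Bha24} M.~Bhatia, \emph{Duality in the directed landscape and its applications to fractal geometry}, Int. Math. Res. Not. (2024), arXiv:2301.07704.

\bibitem[CG05]{CG05} E.~Cator and P.~Groeneboom, \emph{Hammersley's process with sources and sinks}, Ann. Probab. \textbf{33} (2005), 879--903.

\bibitem[Dau23]{Dau23} D.~Dauvergne, \emph{Last passage isometries for the directed landscape}, Probab. Theory Related Fields \textbf{186} (2023), arXiv:2106.07566.

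\bibitem[DOV22]{DOV22} D.~Dauvergne, J.~Ortmann and B.~Vir\'ag, \emph{The directed landscape}, Acta Math. \textbf{229} (2022), 201--285.

\bibitem[DZ24]{DZ24} D.~Dauvergne and L.~Zhang, \emph{Disjoint optimizers and the directed landscape}, Mem. Amer. Math. Soc. \textbf{303} (2024).

\bibitem[GQ24]{GQ24} Y.~Gu and J.~Quastel, \emph{Integration by parts and invariant measure for KPZ}, arXiv:2409.08465.

\bibitem[GQX26]{GQX26} Y.~Gu, J.~Quastel and T.~Xian, \emph{Height function covariance and point-to-line coalescence in the directed landscape}, arXiv:2611.33444.

\bibitem[HW90]{HW90} J.~M.~Harrison and R.~J.~Williams, \emph{On the quasireversibility of a multiclass Brownian service station}, Ann. Probab. \textbf{18} (1990), 1249--1268.

\bibitem[KO08]{KO08} M.~Keane and N.~O'Connell, \emph{The M/M/1 queue is Bernoulli}, Colloq. Math. \textbf{110} (2008), arXiv:0804.3935.

\bibitem[KP90]{KP90} J.~Kim and D.~Pollard, \emph{Cube root asymptotics}, Ann. Statist. \textbf{18} (1990), 191--219.

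\bibitem[OY01]{OY01} N.~O'Connell and M.~Yor, \emph{Brownian analogues of Burke's theorem}, Stochastic Process. Appl. \textbf{96} (2001), 285--304.

\bibitem[Pim16]{Pim16} L.~P.~R.~Pimentel, \emph{Duality between coalescence times and exit points in last-passage percolation models}, Ann. Probab. \textbf{44} (2016), 3187--3206.

\bibitem[Pim22]{Pim22} L.~P.~R.~Pimentel, \emph{Integration by parts and the KPZ two-point function}, Ann. Probab. \textbf{50} (2022), arXiv:2007.07726.

\bibitem[RSZZ26]{RSZZ26} F.~Rassoul-Agha, X.~Shen, R.~Zhang and G.~Zheng, \emph{Coalescence and fluctuations of O'Connell--Yor polymers via the free-energy correlation profile}, arXiv:2609.02064.

\bibitem[SS23]{SS23} T.~Sepp\"al\"ainen and E.~Sorensen, \emph{Busemann process and semi-infinite geodesics in Brownian last-passage percolation}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{59} (2023).

\bibitem[Zha26]{Zha26} R.~Zhang, \emph{Coalescence and the two-point covariance in the directed landscape}, arXiv:2611.30085.

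\end{thebibliography}

\end{document}
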